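\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sv}{\mathsf{sv}}
\newcommand{\Qb}{\bar Q}
\newcommand{\fro}{\mathrm{F}}

\title{Solving Random Low-Rank Quadratic Systems\\ Takes Hardly More Equations Than Solving Linear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of an $n\times n$ positive semidefinite matrix $X$ of rank $r$ from quadratic equations $y_i=a_i^*Xa_i$, $i=1,\dots,m$, with Gaussian design vectors. Such a matrix has about $rn$ real degrees of freedom over $\mathbb R$ and $2rn$ over $\mathbb C$, and no method can work with fewer equations. We prove that $1+\varepsilon$ times this number is enough for an algorithm running in nearly linear time, for every fixed rank $r\ge4$ over $\mathbb R$ and every fixed rank $r\ge2$ over $\mathbb C$. The algorithm needs no side information and no prior on $X$, and it tolerates noise at a constant signal-to-noise ratio. Thus the gap between statistical and computational limits that is conjectured for phase retrieval, the case $r=1$, is absent at all these ranks. The proof rests on an inequality for Gaussian quadratic forms that rules out stable spurious fixed points of a message passing recursion. It is combined with a way of restarting the recursion at unstable fixed points that spends only a small fraction of the data.
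\end{abstract}

\section{Introduction}

\subsection{Problem formulation}

Let $\F$ be $\mathbb R$ or $\mathbb C$. Suppose that we observe
\begin{equation}\label{eq:model}
y_i=a_i^*Xa_i+\eta_i,\qquad i=1,\dots,m,
\end{equation}
where the vectors $a_i\in\F^n$ are known, $X\succeq0$ is an unknown matrix of rank $r$, and $\eta_i$ is an error term. Writing $X=ZZ^*$ with $Z\in\F^{n\times r}$ turns the noiseless problem into the quadratic system $y_i=\|Z^*a_i\|^2$. For $r=1$ this is phase retrieval. Higher ranks arise in covariance sketching, in tomography of mixed quantum states, in imaging with partially coherent light, and in learning networks with quadratic activations.

Throughout, the $a_i$ are independent standard Gaussian vectors, circular if $\F=\mathbb C$, with $\E a_ia_i^*=I$. To treat both fields together, put
\[
\nu=\begin{cases}2,&\F=\mathbb R,\\ 1,&\F=\mathbb C,\end{cases}\qquad d=\frac{2r}{\nu}.
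\]
Then $\mathrm{Var}(a_i^*Ma_i)=\nu\|M\|_\fro^2$ for Hermitian $M$, and $X$ has $dn-O(r^2)$ real degrees of freedom. A random \emph{linear} system with that many unknowns can be solved quickly and stably from $(1+\varepsilon)dn$ equations. We ask whether the same is true of \eqref{eq:model}.

\subsection{Convex and nonconvex optimization}

Chen and Cand\`es \cite{CC}, building on Wirtinger flow \cite{CLS}, solved the real rank-one problem in time proportional to reading the data when $m\ge Cn$ for a large constant $C$. They proposed the low-rank problem \eqref{eq:model} as a next target. It is now well understood up to constant factors. Semidefinite programs succeed with $m\ge Crn$ equations \cite{CCG,CZ,KRT,HL}, and their phase transition in the real case was located at about $3rn$ in \cite{ASH}. Guarantees for factored nonconvex formulations appear in \cite{SWW,LMCC,Char,McRae}. None of these results reaches the number of unknowns.

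The rank-one case suggests that some loss is unavoidable. There, $(1+\varepsilon)n$ real or $(2+\varepsilon)n$ complex equations determine the signal. Bayes-optimal approximate message passing (AMP), however, stalls below about $1.13n$ and $2.03n$ equations respectively \cite{Barbier,MLKZ}. These values are conjectured to be the limits of efficient noise-tolerant algorithms. Lattice reduction does better in the real case \cite{AHSS,SZB}, but its guarantees require exponentially small noise.

\subsection{This paper: Reseeded Message Passing}

We show that the loss disappears once $d\ge4$. The algorithm, \emph{Reseeded Message Passing} (RMP), has two stages.
\begin{enumerate}
\item \textbf{Initialization:} build a subspace that nearly contains the range of $X$, in $r+1$ rounds. Each round runs message passing from a weak seed and then searches for a direction that is still missing.
\item \textbf{Loop:} refine the estimate by subgradient steps on an $\ell_1$ loss.
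\end{enumerate}
The main work is in the first stage. With so few equations, almost all of them must be reused in every round. The weaker eigenvectors of $X$ also become detectable only after the stronger ones have been estimated. Two devices handle this.
\begin{itemize}
\item One multiplication by a matrix built from a few fresh equations turns any earlier estimate into a weak seed whose noise is independent of the reused data.
\item A linearization of the recursion confines a constant part of a missing eigenvector to a subspace of dimension $\delta n$, with $\delta$ as small as we like. A few more fresh equations then locate it.
\end{itemize}

\subsection{Main results}

Define
\begin{equation}\label{eq:alphastar}
\alpha_\star=\max\{d,\ 2+d/2\}.
\end{equation}
Thus $\alpha_\star=r$ for real matrices of rank $r\ge4$, and $\alpha_\star=2r$ for complex matrices of rank $r\ge2$. In the remaining cases, $\alpha_\star=2.5,\,3,\,3.5$ for real ranks $1,2,3$, and $\alpha_\star=3$ for complex rank one.

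The rank is fixed as $n\to\infty$, and $X$ is chosen before the design. ``With high probability'' (w.h.p.) means with probability tending to one, uniformly over the admissible $X$ and noise distributions. Running time counts arithmetic operations.

\begin{theorem}[\textbf{Exact recovery}]\label{thm:exact}
Fix $r\ge1$, $\varepsilon>0$ and $\kappa\ge1$. There are constants $C>0$ and $0<\rho<1$, and a choice of the parameters of RMP, all depending only on $(r,\varepsilon,\kappa)$, with the following property. Let $X\succeq0$ have rank $r$ and $\lambda_1(X)\le\kappa\lambda_r(X)$. Let $\eta=0$ and
\[
m=\lceil(\alpha_\star+\varepsilon)n\rceil .
\]
Then w.h.p.\ the RMP estimates obey
\[
\|X^{(t)}-X\|_\fro\le C(1-\rho)^t\tr X,\qquad\forall t\ge0 .
\]
The initialization costs $O(mn\log n)$ operations, and each later iteration costs $O(mn)$.
\end{theorem}

Relative accuracy $\delta$ therefore takes $O(mn\log(n/\delta))$ operations. If more equations are available, the surplus can be ignored. The method also withstands noise.

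\begin{theorem}[\textbf{Stability}]\label{thm:noise}
In the setting of Theorem~\ref{thm:exact} there is a constant $c=c(r,\varepsilon,\kappa)>0$ such that the following holds. If the pairs $(a_i,\eta_i)$ are independent across $i$ and $\|\eta\|_\infty\le c\tr X$, then w.h.p.
\[
\|X^{(t)}-X\|_\fro\le C\Big(\frac{\|\eta\|_1}{m}+(1-\rho)^t\tr X\Big),\qquad\forall t\ge0 .
\]
\end{theorem}

\begin{remark}
The noise may be deterministic, and $\eta_i$ may depend on $a_i$. The condition number matters only in the second stage. Proposition~\ref{prop:init} below reaches any constant relative accuracy for all $X\succeq0$ of rank at most $r$.
\end{remark}

For $d\ge4$ the sample size cannot be improved, by the usual dimension count.

\begin{theorem}[\textbf{Lower bound}]\label{thm:lower}
Let $N_r=rn-r(r-1)/2$ if $\F=\mathbb R$, and $N_r=2rn-r^2$ if $\F=\mathbb C$. If $X\succeq0$ has rank $r$, $\eta=0$ and $m<N_r$, then almost surely \eqref{eq:model} has infinitely many positive semidefinite solutions of rank $r$.
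\end{theorem}

To our knowledge, Theorems~\ref{thm:exact} and~\ref{thm:noise} are the first guarantees for an efficient noise-tolerant algorithm at the information-theoretic limit of \eqref{eq:model}, at any fixed rank. They do not attain that limit when $d\le3$. For $r=1$, better constants are known for AMP \cite{MV,CSX}.

The closest earlier work is as follows. Maillard et al.\ \cite{MTMKZ} predicted recovery at the number of degrees of freedom when $X$ is a Wishart matrix whose rank is proportional to $n$. Their prediction rests on replacing $a_ia_i^*-I$ by a Gaussian matrix; see \cite{NLS} for a universality theorem of this kind for AMP. That replacement is not valid at fixed rank. For fully Gaussian measurement matrices, related predictions and experiments appear in \cite{SSZ,RG}. At fixed rank, \eqref{eq:model} is a multi-index model. Troiani et al.\ \cite{Troiani} analyze AMP for such models given weak side information, and describe how directions are learned in stages. Spectral methods for the first stage are analyzed in \cite{KZM,DDMKL}.

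We use several known ideas. The iteration is a form of generalized AMP \cite{Rangan,Aubin}, and we analyze it by Gaussian conditioning \cite{Bolt,BM}. Linearizing message passing to obtain a spectral method goes back at least to \cite{redemption}. Fresh samples are used in \cite{NJS}, and truncation in \cite{CC}. The second stage follows \cite{Goffin,Char}. The new ingredients are the fixed-point theorem (Proposition~\ref{prop:fixed}) and the way the two devices above remove the need for side information (Proposition~\ref{prop:round}).

\section{Algorithm: Reseeded Message Passing}

We first divide all $y_i$ by the average of $\lfloor\sqrt n\rfloor$ of them, which are not used again in the initialization, and we undo this scaling at the end. Conditioning on those equations, we may assume that $1/2\le\tr X\le2$. We describe the simpler stage first.

\subsection{Subgradient stage}

Starting from $Z^{(0)}\in\F^{n\times r}$ and using all $m$ equations, set $X^{(t)}=Z^{(t)}Z^{(t)*}$ and
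\begin{equation}\label{eq:sub}
Z^{(t+1)}=Z^{(t)}-\mu_t\nabla(Z^{(t)}),\qquad
\nabla(Z)=\frac2m\sum_{i=1}^m\operatorname{sign}\big(\|Z^*a_i\|^2-y_i\big)\,a_ia_i^*Z .
\end{equation}

\subsection{Reseeded initialization}\label{sec:init}

Put $\alpha=\alpha_\star+\varepsilon/2$ and $\beta=\varepsilon/(4r+8)$. Split the equations into
\begin{itemize}
\item a \emph{main block} $(A,y)$ of $\lfloor\alpha n\rfloor$ equations, where $A$ has rows $a_i^*$;
\item $2(r+1)$ \emph{batches} of $m'=\lfloor\beta n\rfloor$ equations;
\item a bounded number of \emph{small batches} of $\lfloor\sqrt n\rfloor$ equations.
\end{itemize}
Only the main block is used more than once.

A \emph{frame} is a matrix $V\in\F^{n\times k}$ with orthonormal columns. We write $P_V=VV^*$ and $P_V^\perp=I-P_V$. For a standard Gaussian $a$ and the row vector $\omega=a^*V$,
\begin{equation}\label{eq:moments}
\E[a^*Xa\mid\omega]=\omega M\omega^*+m_0,\qquad \mathrm{Var}(a^*Xa\mid\omega)=\omega B\omega^*+b_0,
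\end{equation}
where $M=V^*XV$, $m_0=\tr(P_V^\perp X)$, $B=2\nu V^*XP_V^\perp XV$ and $b_0=\nu\|P_V^\perp XP_V^\perp\|_\fro^2$.

To \emph{calibrate} $V$, take a new small batch. Fit $(M,m_0)$ to it by least squares, fit $(B,b_0)$ to the squared residuals, and replace $B$ and $b_0$ by their positive parts. With these estimates define
\begin{equation}\label{eq:T}
s(\omega)=\omega B\omega^*+b_0+\sigma^2,\qquad
T(y,\omega)=\chi\Big(\frac{y^2+\|\omega\|^2}{K^2}\Big)\frac{y-\omega M\omega^*-m_0}{s(\omega)},\qquad
F(y,\omega)=T(y,\omega)\,\omega ,
\end{equation}
and let $h$ be the average of $1/s(\omega)$ over the small batch. Here $\sigma,K>0$ are parameters. The function $\chi$ is smooth, takes values in $[0,1]$, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. The matrix $\partial_\omega F$ has entries $\partial F_q/\partial\omega_p$ in position $(p,q)$, with Wirtinger derivatives if $\F=\mathbb C$. To \emph{whiten} a pair $(Y,\Psi)$ is to multiply both matrices on the right by $(Y^*Y)^{-1/2}$.

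One round maps a frame $V$ with $k\ge0$ columns to a larger frame.

\medskip\noindent\textbf{Step 1 (seed).} With a new batch $(A',y')$, whose mean response is $\bar y'$, set
\[
Y=\frac1{m'}A'^*\operatorname{diag}(y'_i-\bar y')A'V .
\]

\noindent\textbf{Step 2 (message passing).} Whiten $(Y,AY)$ to get $(V_0,\Omega_0)$. For $t=0,\dots,t_0-1$, calibrate $V_t$ to get $F_t$, let $U_t$ have rows $F_t(y_i,\Omega_{t,i})$, and set
\[
Z_t=\frac1nA^*U_t-V_t\cdot\frac1n\sum_i\partial_\omega F_t(y_i,\Omega_{t,i}),\qquad \Psi_t=AZ_t-U_t .
\]
Whiten $([Y,Z_t],[AY,\Psi_t])$ to get $(V_{t+1},\Omega_{t+1})$.

\medskip\noindent\textbf{Step 3 (dimension reduction).} Calibrate $V_{t_0}$. Let $T_i=T(y_i,\Omega_{t_0,i})$, with mean $\bar T$, and let $D=\operatorname{diag}(T_i-\bar T)/\sqrt{\alpha h}$. Define the Hermitian matrices
\[
L=\frac1nA^*D\Big(\big(\tfrac1nAA^*-I\big)D\Big)^{\ell-1}A,\qquad
\Pi=I-\big(I-L^2/L_{\max}^2\big)^{q_1},
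\]
where $\theta_0^2=\frac{\alpha-1}{\alpha-2}$, $L_{\max}=\max\{4\alpha\|D\|,\theta_0\}^\ell$ and $q_1=\lceil L_{\max}^2/\theta_0^{2\ell}\rceil$.

\medskip\noindent\textbf{Step 4 (spectral step).} With another new batch, put $\psi_i=\min\{y_i,1\}$, with mean $\bar\psi$, and
\[
N=\Pi\Big(\frac1{m'}\sum_i(\psi_i-\bar\psi)a_ia_i^*\Big)\Pi .
\]
Let $V_{\rm sp}$ be a frame spanning the range of $N^{q_2}G'$. Here $G'$ is a new $n\times r$ Gaussian matrix and $q_2$ is the least odd integer above $2\log_2n$.

\medskip
The round returns a frame $V'$ with $k+k(t_0+1)+r$ columns whose span contains $V$, $V_{t_0}$ and $V_{\rm sp}$. Start from the empty frame and run $r+1$ rounds. Calibrate the final frame $V$, put $\widehat X=VMV^*$, and let $Z^{(0)}Z^{(0)*}$ be a nearest positive semidefinite matrix of rank at most $r$ to $\widehat X$.

\subsection{Choice of algorithmic parameters}

The constant $\sigma$ sets the accuracy of the initialization. In each round, the constants $t_0,K,\ell$ are chosen in this order, as specified in Section~\ref{sec:proofinit}. They grow from round to round but do not depend on $n$. The step sizes $\mu_t$ decay geometrically and are given in Section~\ref{sec:local}.

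W.h.p.\ we have $\|A\|^2\le4\alpha n$, so $\|L\|\le L_{\max}$ and $0\preceq\Pi\preceq I$. Also w.h.p.\ $\|D\|$, and hence $q_1$, is bounded by a constant; we abort otherwise. The matrices $L,\Pi,N$ are only applied to vectors and are never formed. A round therefore costs $O(mn\log n)$ operations.

\section{Why does RMP work?}\label{sec:why}

Write $X=W\Lambda W^*$, where $W$ is an $n\times r$ frame and $\Lambda\succeq0$ is diagonal. The quality of a frame $V$ is measured by its \emph{overlap} $Q=W^*P_VW$. Put $\Qb=I-Q$. For $o\sim\mathcal N(0,Q)$ in $\F^r$, define
\begin{gather*}
s_Q(o)=2\nu\,o^*\Lambda\Qb\Lambda o+\nu\tr(\Lambda\Qb)^2+\sigma^2,\\
J(Q)=\nu^2\Lambda\,\E\Big[\frac{oo^*}{s_Q(o)}\Big]\Lambda,\qquad h(Q)=\E\frac1{s_Q(o)},\qquad
\mathcal E(Q)=2\tr(\Lambda Q\Lambda\Qb)+\tr(\Lambda\Qb)^2 .
\end{gather*}
Here $\tr(\cdot)^2$ denotes the trace of the square. With $o=W^*P_Va$, the function $s_Q$ is the exactly calibrated $s$ of \eqref{eq:T}. Moreover $\mathcal E(Q)=\|X-P_VXP_V\|_\fro^2$.

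We will see that, up to truncation, Step 2 follows the recursion
\[
Q_{t+1}\Qb_{t+1}^{-1}\succeq(\text{seed})+\alpha J(Q_t).
\]
We will also see that Steps 3 and 4 detect a missing eigenvector whose eigenvalue satisfies $\nu^2(\alpha-2)h\lambda^2>1$. So the algorithm can get stuck only where the recursion stops increasing and no such eigenvector exists. This section shows that every such point is already accurate.

\begin{lemma}\label{lem:mono}
If $0\preceq Q\preceq Q'\preceq I$, then $J(Q)\preceq J(Q')$, $h(Q)\le h(Q')$ and $\mathcal E(Q)\ge\mathcal E(Q')$.
\end{lemma}

\begin{proof}
Write a standard Gaussian $g\in\F^r$ as $o+(o'-o)+(g-o')$, with independent Gaussian summands of covariances $Q$, $Q'-Q$ and $I-Q'$. Since $s_Q(o)=\mathrm{Var}(g^*\Lambda g\mid o)+\sigma^2$, we have $\E[s_{Q'}(o')\mid o]\le s_Q(o)$. Also $\E[o'\mid o]=o$. Apply Jensen's inequality to the convex functions $(v,s)\mapsto|c^*v|^2/s$ and $s\mapsto1/s$. The last claim follows from $\E s_Q(o)=\nu\mathcal E(Q)+\sigma^2$.
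\end{proof}

The next inequality says that a Gaussian quadratic form that no coordinate dominates is rarely small. It is the source of the number $4$. Its proof is in Appendix~\ref{app:gauss}.

\begin{lemma}\label{lem:gauss}
Let $\xi\in\F^r$ be standard Gaussian and let $s=b+\sum_jb_j|\xi_j|^2$, with $b>0$ and $b_1\ge\dots\ge b_r\ge0$. If $\alpha>2$ and $\nu b_1\E[|\xi_1|^2/s]\le2/\alpha$, then
\[
\E\big[|\xi_j|^2/s\big]\ge(1-2/\alpha)\,\E[1/s],\qquad 1\le j\le r .
\]
\end{lemma}

Since $\alpha>\alpha_\star$, the number $\varepsilon_0=1-d\max\{\frac1\alpha,\frac1{2\alpha-4}\}$ is positive.

\begin{proposition}[\textbf{No stable spurious fixed point}]\label{prop:fixed}
Let $0\preceq Q\prec I$ have a $\Lambda$-invariant range $R$, and suppose that $Q\Qb^{-1}\succeq\alpha J(Q)$. Then at least one of the following holds:
\begin{itemize}
\item[(i)] $\mathcal E(Q)\le2\sigma^2/\varepsilon_0$;
\item[(ii)] $\Lambda$ has an eigenvector in $R^\perp$ whose eigenvalue satisfies $\nu^2(\alpha-2)h(Q)\lambda^2>1$.
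\end{itemize}
\end{proposition}

\begin{proof}
Write $h=h(Q)$ and $\gamma=\nu^2(\alpha-2)h$, and assume that (ii) fails. Put $C=\Qb^{1/2}\Lambda Q^{1/2}$ and $B=2\nu C^*C$. With $o=Q^{1/2}\xi$ we have
\[
s:=s_Q(o)=\xi^*B\xi+\nu\tr(\Lambda\Qb)^2+\sigma^2 .
\]
By sign symmetry, $H=\E[\xi\xi^*/s]$ is diagonal in an eigenbasis of $B$. Multiplying the hypothesis on both sides by $\Qb^{1/2}$ gives
\begin{equation}\label{eq:QC}
Q\succeq\alpha\nu^2CHC^* .
\end{equation}
The matrices $CHC^*$ and $BH/(2\nu)$ have the same eigenvalues. Hence
\begin{equation}\label{eq:BH}
\nu\|BH\|\le\frac2\alpha,\qquad \tr(BH)\le\frac{2\tr Q}{\alpha\nu}.
\end{equation}
By the first bound and Lemma~\ref{lem:gauss}, $H\succeq(1-2/\alpha)hI$. Substituting this into \eqref{eq:QC} gives
\begin{equation}\label{eq:Qgamma}
Q\succeq\gamma\,CC^*=\gamma\,\Qb^{1/2}\Lambda Q\Lambda\Qb^{1/2}.
\end{equation}

We claim that
\begin{equation}\label{eq:Qbar}
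\gamma\tr(\Lambda\Qb)^2\le\tr\Qb .
\end{equation}
Both sides split over $R\oplus R^\perp$. On $R^\perp$ we have $\Qb=I$, and the bound holds because (ii) fails. On $R$, work in an eigenbasis of $Q$, with eigenvalues $q_i>0$, and set $\bar q_i=1-q_i$ and $x_i=q_i/\bar q_i$. The $i$th diagonal entry of \eqref{eq:Qgamma}, divided by $x_i$, reads
\[
\bar q_i\ge\gamma\sum_j|\Lambda_{ij}|^2\bar q_i\bar q_j\,\frac{x_j}{x_i}.
\]
Summing over $i$ and using $x_j/x_i+x_i/x_j\ge2$ proves \eqref{eq:Qbar}.

Now expand $1=\E[s/s]$ and use \eqref{eq:BH} and \eqref{eq:Qbar}:
\[
1=\tr(BH)+\nu h\tr(\Lambda\Qb)^2+\sigma^2h
\le\frac2\nu\Big(\frac{\tr Q}{\alpha}+\frac{\tr\Qb}{2\alpha-4}\Big)+\sigma^2h\le1-\varepsilon_0+\sigma^2h .
\]
Thus $h\ge\varepsilon_0/\sigma^2$. Finally, \eqref{eq:Qgamma} and \eqref{eq:Qbar} give
\[
\mathcal E(Q)\le\frac{2\tr Q+\tr\Qb}{\gamma}\le\frac{2r}{\gamma}=\frac{d}{\nu(\alpha-2)h}\le\frac2h\le\frac{2\sigma^2}{\varepsilon_0}. \qedhere
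\]
\end{proof}

\section{Analysis of the initialization}\label{sec:proofinit}

\begin{proposition}[\textbf{Initialization}]\label{prop:init}
For every $r$, $\varepsilon$ and $\delta>0$ there are a choice of parameters and a constant $c>0$ such that the following holds. If $X\succeq0$ is nonzero and has rank at most $r$, the pairs $(a_i,\eta_i)$ are independent, and $\|\eta\|_\infty\le c\tr X$, then w.h.p.\ $\|\widehat X-X\|_\fro\le\delta\tr X$.
\end{proposition}

We deduce this from a statement about one round. Let $\sv_j$ denote the $j$th largest singular value, with $\sv_0=\infty$.

\begin{proposition}[\textbf{Progress in one round}]\label{prop:round}
Fix $\sigma,\tau>0$, $k\ge0$ and $0\le j\le r$. There are $t_0,K,\ell$ and $\tau',c>0$ with the following property. Let the input frame $V$ have $k$ columns and depend arbitrarily on the main block and on the batches already used. Let $\|\eta\|_\infty\le c$. Then w.h.p.\ $\sv_j(XV)\ge\tau$ implies
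\begin{equation}\label{eq:progress}
\sv_{j+1}(XV')\ge\tau'\qquad\text{or}\qquad\|X-P_{V'}XP_{V'}\|_\fro^2\le3\sigma^2/\varepsilon_0 .
\end{equation}
\end{proposition}

To obtain Proposition~\ref{prop:init}, apply this with $j=0,\dots,r$, passing each $\tau'$ on as the next $\tau$. The first alternative is impossible for $j=r$, so the second occurs in some round. It then persists, because the frames are nested. The final calibration adds an error $O(\|\eta\|_\infty)+o(1)$. It remains to take $\sigma$ and $c$ small.

The rest of this section proves Proposition~\ref{prop:round}. All limits are in probability.

\subsection{Preliminary facts}

We need the following version of state evolution \cite{Bolt,BM}. A proof is included in Appendix~\ref{app:se}.

Start from finitely many vectors $x_i\in\F^n$ that are independent of $A$ and asymptotically orthonormal, and give each the \emph{field} $\omega_i=Ax_i$. Fields of linear combinations are defined by linearity. Suppose that pairs $(x_i,\omega_i)$ have been constructed. Let $(z_i)$ be centered Gaussian variables, circular if $\F=\mathbb C$, with $\E\bar z_iz_j=\lim x_i^*x_j$. Let $f$ be a continuous function of at most linear growth. Let $x_f$ be a deterministic linear combination of the $x_i$ with $\lim x_i^*x_f=\E[\bar z_if(z)]$ for all $i$. Apply $f$ to the rows of the fields to get a vector $u_f$, and append
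\begin{equation}\label{eq:step}
\xi_f=\frac1nA^*u_f-\alpha x_f,\qquad\text{with field }\ A\xi_f-u_f .
\end{equation}

\begin{lemma}[\textbf{State evolution}]\label{lem:se}
After any fixed number of such steps, each $\xi_f$ is asymptotically orthogonal to the initial vectors, and $\xi_f^*\xi_{f'}\to\alpha\E[\bar ff']$. The empirical law of the rows of the fields converges to the law of $z$ in the Wasserstein-2 distance.
\end{lemma}

In short, the field of $x$ is distributed like $a^*x$ for a new Gaussian vector $a$, and $x_f$ corresponds to $\E[af]$. We compute expectations in this notation, with $g=W^*a$.

The second fact says that Step 4 succeeds whenever $\Pi$ has small trace. Its proof is in Appendix~\ref{app:spec}.

\begin{lemma}\label{lem:spec}
For every $\zeta>0$ there is $\delta>0$ such that the following holds. If $0\preceq\Pi\preceq I$ is independent of the batch in Step 4, $\tr\Pi\le\delta n$ and $\|\eta\|_\infty\le\delta$, then w.h.p.\ $\|P_{V_{\rm sp}}^\perp\Pi X\Pi P_{V_{\rm sp}}^\perp\|\le\zeta$.
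\end{lemma}

\subsection{The seed and the ideal runs}

Put $O=W^*V$. When $\sv_j(XV)\ge\tau$, the pair $p=(\Lambda,O)$ lies in the compact set
\[
\mathcal C=\{(\Lambda,O):\ \Lambda\succeq0\text{ diagonal},\ \tfrac12\le\tr\Lambda\le2,\ \|O\|\le1,\ \sv_j(\Lambda O)\ge\tau\}.
\]
The matrix $\Sigma_p=\E[(a^*Xa-\tr X)^2\,\omega^*\omega]$, where $\omega=a^*V$, is positive definite and is a continuous function of $p$.

\begin{lemma}\label{lem:seed}
On an extended probability space there is a standard Gaussian $n\times k$ matrix $G$, independent of the main block, such that
\[
\|Y-Y_p\|_\fro\le C\|\eta\|_\infty+o(1),\qquad Y_p:=\nu W\Lambda O+\frac{G\Sigma_p^{1/2}}{\sqrt{\beta n}} .
\]
\end{lemma}

\begin{proof}
Since $\|A'\|^2=O(m')$, the noise changes $Y$ by $O(\|\eta\|_\infty)$, so we may set it to zero. Let $E$ be the span of $W$ and $V$, and condition on all earlier data and on $A'P_E$. This determines $U=\operatorname{diag}(y_i'-\bar y')A'V$. Hence $P_E^\perp A'^*U=P_E^\perp G(U^*U)^{1/2}$ for a matrix $G$ that is conditionally standard Gaussian. The dimension of $E$ is bounded. By the law of large numbers, $P_EA'^*U/m'=\nu XV+o(1)$ and $U^*U/m'=\Sigma_p+o(1)$. Finally, $\|P_EG\|_\fro/\sqrt n\to0$.
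\end{proof}

Thus the seed depends on the main block only through the finite-dimensional parameter $p$, up to a small error.

For a \emph{deterministic} $p=(\Lambda,O)\in\mathcal C$, define the \emph{ideal run} as follows. Carry out Step 2 and form $L$, using the seed $Y_p$ and the responses $a_i^*W\Lambda W^*a_i$. Replace all coefficients by their deterministic limits. These coefficients are the whitening matrices, the calibrated values, the averaged derivatives and $\bar T$.

The limits exist by induction, using Lemma~\ref{lem:se}. As initial vectors take the columns of $W$, the columns of $G/\sqrt n$, and an independent vector $x\sim\mathcal N(0,I/n)$ that will be needed later. Gaussian integration by parts gives
\[
\E[aF_t]=V_t\,\E[\partial_\omega F_t]+\nu W\Lambda\,\E[g\,\partial_yF_t].
\]
Comparing with \eqref{eq:step}, we find
\begin{equation}\label{eq:Zt}
Z_t=WC_t+\Xi_t,\qquad C_t=\alpha\nu\Lambda\,\E[g\,\partial_yF_t],\qquad \Xi_t^*\Xi_t\to\alpha\E[F_t^*F_t].
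\end{equation}
Here $\Xi_t$ is asymptotically orthogonal to the initial vectors, and the field of $Z_t$ is $\Psi_t$.

Suppose a frame spans the columns of $WC+\Xi$, where $W^*\Xi\to0$ and $\Xi^*\Xi\to\Sigma\succ0$. Its overlap then tends to $\Gamma(I+\Gamma)^{-1}$, with $\Gamma=C\Sigma^{-1}C^*$. So the limiting overlap of $V_t$ is $Q_t=\Gamma_t(I+\Gamma_t)^{-1}$, where
\begin{equation}\label{eq:Gamma}
\Gamma_0=S:=\beta\nu^2\Lambda O\Sigma_p^{-1}O^*\Lambda,\qquad
\Gamma_{t+1}=S+C_t\big(\alpha\E[F_t^*F_t]\big)^{-1}C_t^* .
\end{equation}
All these inverses exist. Indeed, $Q_t\prec I$ makes the conditional variance in \eqref{eq:moments} positive, and then $\E[F_t^*F_t]\succ0$.

\begin{lemma}\label{lem:cont}
Fix $t_0,K,\ell$, a point $p\in\mathcal C$, a unit vector $w\in\F^r$ and $\zeta>0$. There is $\varrho>0$ such that w.h.p.\ the following holds. If the actual pair $(\Lambda,O)$ is within $\varrho$ of $p$ and $\|\eta\|_\infty\le\varrho$, then each of $V_0,\dots,V_{t_0}$, $Lx$ and $LWw$ differs from its value in the ideal run at $p$ by at most $\zeta$.
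\end{lemma}

\begin{proof}
Measure arrays with $n$ rows in Frobenius norm, and arrays indexed by equations in Frobenius norm divided by $\sqrt n$. The responses differ by $O(\varrho)$. By Lemma~\ref{lem:seed}, the seeds differ by an amount that tends to zero with $\varrho$, plus $o(1)$. Both runs consist of a fixed number of operations, and each operation has a modulus of continuity near the ideal run that does not depend on $n$:
\begin{itemize}
\item Multiplication by $A$ or $A^*/n$ is bounded, since $\|A\|=O(\sqrt n)$.
\item Whitening is Lipschitz near a nonsingular Gram matrix.
\item Each small batch is independent of the frame it calibrates. It returns the population values for that frame up to $O(\varrho)+o(1)$, and these values are continuous in $\Lambda$ and $W^*V_t$.
\item For bounded calibrated values, $T$, $F$ and $\partial_\omega F$ are bounded and jointly Lipschitz, because of the cutoff.
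\item Applying $L$ also involves products $D\omega$. With primes marking the actual run, $\|D'\omega'-D\omega\|\le\|D'\|\|\omega'-\omega\|+\|(D'-D)\omega\|$. The entries of $D'-D$ are bounded and small in mean square. The entries of the ideal $\omega$ are uniformly square integrable by Lemma~\ref{lem:se}. So the last term is small.
\end{itemize}
The events used here have probability tending to one. On them the comparison is deterministic, so the actual pair may depend on $A$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:round}}

We will choose $t_0,K,\ell$ once for all of $\mathcal C$. We then show that each $p\in\mathcal C$ has a radius $\varrho_p>0$ and a constant $\tau'_p>0$ for which \eqref{eq:progress} holds w.h.p.\ whenever the actual pair is within $\varrho_p$ of $p$ and $\|\eta\|_\infty\le\varrho_p$. Finitely many such neighborhoods cover $\mathcal C$, so the proposition follows by a union bound.

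Fix $p$ and let $R$ be the range of $\Lambda O$. It is also the range of $S$, and $\dim R\ge j$.

Suppose first that $\dim(R+\Lambda R)>j$. The ideal $W^*V_0$ tends to a matrix with range $R$. Hence $\Lambda[O,W^*V_0]$ tends to a matrix of rank greater than $j$. The span of $V'$ contains $V$ and $V_0$, so Lemma~\ref{lem:cont} gives the first alternative in \eqref{eq:progress}, whatever the parameters are.

From now on, $R$ is $\Lambda$-invariant and has dimension $j$. Then $S\succeq2\delta_0P_R$ for a constant $\delta_0>0$ that does not depend on $p$.

\paragraph{The recursion stays in $R$.}
Let $w\in R^\perp$ be an eigenvector of $\Lambda$, and suppose that the range of $Q_t$ lies in $R$. Then $w^*g$ is independent of the fields of $V_t$ and of the other components of $g$. Changing its sign does not change $g^*\Lambda g$. By \eqref{eq:Zt}, $w^*C_t=0$. Such vectors $w$ span $R^\perp$, so by induction every $Q_t$ has range $R$.

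\paragraph{Choice of $t_0$.}
Consider the comparison sequence
\[
\Gamma'_0=S/2,\qquad\Gamma'_{t+1}=S/2+\alpha J(Q'_t),\qquad Q'_t=\Gamma'_t(I+\Gamma'_t)^{-1}.
\]
It is increasing by Lemma~\ref{lem:mono}, and each term has range $R$. Since $J\preceq\nu^2\Lambda^2/\sigma^2$, its trace is at most a constant $c_1$ that does not depend on $p$. Set $t_0=\lceil c_1/\delta_0\rceil$. For some $t<t_0$ we have $\Gamma'_{t+1}-\Gamma'_t\preceq\delta_0P_R\preceq S/2$. For this $t$,
\begin{equation}\label{eq:stall}
Q'_t(I-Q'_t)^{-1}=\Gamma'_t\succeq\alpha J(Q'_t).
\end{equation}

\paragraph{Choice of $K$.}
Consider an exactly calibrated frame with at most $k(t_0+1)$ columns. Let $\tilde O$ be the product of $W^*$ with this frame, so that its overlap is $Q=\tilde O\tilde O^*$. Put $H=\E[\omega^*\omega/s(\omega)]$. Since $\chi\le1$, we have
\begin{equation}\label{eq:upper}
\E[F^*F]\preceq H,\qquad\E T^2\le h(Q).
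\end{equation}
Let $w$ be any unit eigenvector of $\Lambda$ with $Qw=0$, and let $\lambda$ be its eigenvalue. As $K\to\infty$,
\begin{equation}\label{eq:Klimit}
\E[g\,\partial_yF]\to\tilde OH,\qquad \mathrm{Cov}(T,|w^*g|^2)\to\nu\lambda h(Q).
\end{equation}
These limits are uniform in $\Lambda$, $\tilde O$ and $w$, because $s\ge\sigma^2$ and all Gaussian moments are bounded. The quantities $H^{-1}$ and $1/h(Q)$ are uniformly bounded as well.

Since $J(Q)=\nu^2\Lambda\tilde OH\tilde O^*\Lambda$, equations \eqref{eq:Gamma}, \eqref{eq:upper} and \eqref{eq:Klimit} give, for $K$ large,
\[
\Gamma_{t+1}\succeq S+\alpha J(Q_t)-\delta_0P_R\succeq S/2+\alpha J(Q_t),\qquad t<t_0 .
\]
By Lemma~\ref{lem:mono} and induction, $Q_t\succeq Q'_t$ for all $t\le t_0$. In particular $Q_{t_0}$ dominates the matrix $Q'_t$ in \eqref{eq:stall}. Apply Proposition~\ref{prop:fixed} to that matrix and use Lemma~\ref{lem:mono} again. There are two possibilities.

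If $\mathcal E(Q_{t_0})\le2\sigma^2/\varepsilon_0$, Lemma~\ref{lem:cont} gives the second alternative in \eqref{eq:progress}, and we are done.

Otherwise there is a unit eigenvector $w\in R^\perp$ with $\nu^2(\alpha-2)h\lambda^2>1$, where $h=h(Q_{t_0})$. Since $h\le\sigma^{-2}$, the eigenvalue $\lambda$ is bounded below independently of $p$. Let $D=(T-\E T)/\sqrt{\alpha h}$ also denote the random variable that describes the diagonal of the ideal $D$. By \eqref{eq:upper} and \eqref{eq:Klimit}, after enlarging $K$ if necessary,
\begin{equation}\label{eq:theta}
\E D=0,\qquad\alpha\E D^2\le1,\qquad\theta:=\alpha\E\big[D|w^*g|^2\big]\ge\theta_0>1 .
\end{equation}
For the last bound, note that $\theta^2$ approaches $\nu^2\alpha h\lambda^2>\frac{\alpha}{\alpha-2}>\theta_0^2$.

\paragraph{Dimension reduction.}
Put $v=Ww$. For any vector $x^0$, we have $Lx^0=x^\ell$, where
\[
\omega^0=Ax^0,\qquad x^{i+1}=\tfrac1nA^*D\omega^i,\qquad\omega^{i+1}=Ax^{i+1}-D\omega^i .
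\]
Take $x^0=v$ or $x^0=x$ in the ideal run. We claim that $x^i=\phi_iv+\xi^i$ and that its field is $\omega^i$. Here $\xi^i$ is asymptotically orthogonal to $W$, $G/\sqrt n$ and all the $\Xi_t$, and
\begin{equation}\label{eq:linear}
\phi_{i+1}=\theta\phi_i,\qquad\lim\|\xi^{i+1}\|^2\le\lim\|\xi^i\|^2+c_2\phi_i^2,\qquad c_2=\alpha\sup D^2 .
\end{equation}
To prove this, apply Lemma~\ref{lem:se} to $f=D\cdot(\phi_ia^*v+a^*\xi^i)$. The variable $a^*\xi^i$ is centered and independent of $g$ and of the fields of Step 2. The variables $D$ and $F_t$ are even in $a^*v$. Together with $\E D=0$, these facts give $\alpha\E[af]=\theta\phi_iv$ and $\E[F_t^*f]=0$. They also give
\[
\alpha\E|f|^2=\alpha\E D^2\cdot\lim\|\xi^i\|^2+\alpha\phi_i^2\,\E[D^2|a^*v|^2].
\]
This proves the claim.

For $x^0=x$ we have $\phi_0=0$, so $\lim\|Lx\|\le1$. For $x^0=v$ we have $\phi_0=1$ and $\xi^0=0$. Hence $v^*Lv\to\theta^\ell$ and $\lim\|Lv\|^2\le(1+c_2/(\theta_0^2-1))\theta^{2\ell}$.

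Now pass to the actual run by Lemma~\ref{lem:cont}. The actual $L$ has bounded norm and is independent of $x$, so $\|Lx\|^2=n^{-1}\tr L^2+o(1)$. For $\varrho_p$ small we obtain, w.h.p.,
\[
\tr L^2\le2n,\qquad v^*Lv\ge\tfrac34\theta^\ell,\qquad\|Lv\|^2\le c_3\theta^{2\ell},
\]
where $c_3$ depends on neither $\ell$ nor $p$. Let $P'$ be the spectral projector of $L$ for the eigenvalues of modulus at least $\theta_0^\ell/2$. Then $v^*Lv\le\theta^\ell/2+\|P'v\|\|Lv\|$, so $\|P'v\|^2\ge1/(16c_3)$. By the definition of $\Pi$,
\[
(1-e^{-1/4})P'\preceq\Pi\preceq2\theta_0^{-2\ell}L^2 .
\]
Consequently
\begin{equation}\label{eq:Pi}
v^*\Pi v\ge c_4:=\frac1{80c_3},\qquad\tr\Pi\le4\theta_0^{-2\ell}n .
\end{equation}

\paragraph{Choice of $\ell$ and conclusion.}
Choose $\zeta\le\lambda c_4^2/8$, which can be done independently of $p$. Take $\ell$ so large that $4\theta_0^{-2\ell}$ is at most the $\delta$ of Lemma~\ref{lem:spec}, and take $\varrho_p\le\min\{\zeta,\delta\}$. The actual $X$ satisfies $X\succeq\lambda vv^*-\varrho_pI$. Lemma~\ref{lem:spec} therefore gives $\lambda\|P_{V_{\rm sp}}^\perp\Pi v\|^2\le2\zeta$. By \eqref{eq:Pi},
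\[
\|P_{V_{\rm sp}}v\|\ge|v^*P_{V_{\rm sp}}\Pi v|\ge v^*\Pi v-\|P_{V_{\rm sp}}^\perp\Pi v\|\ge c_4/2 .
\]
The matrix $W^*X[V,V_{\rm sp}]$ is within $O(\varrho_p)$ of $[\Lambda O,\Lambda W^*V_{\rm sp}]$. Restrict the rows of the latter to $R\oplus\operatorname{span}(w)$. The result is block triangular with bounded entries. Its first diagonal block has $j$ singular values at least $\tau$, and its second is a row of norm at least $\lambda c_4/2$. Its $(j+1)$st singular value is thus bounded below independently of $\varrho_p$. Decreasing $\varrho_p$ gives the first alternative in \eqref{eq:progress}. \qed

\section{Exact recovery and stability}\label{sec:local}

Theorem~\ref{thm:exact} is the case $\eta=0$ of Theorem~\ref{thm:noise}, so we prove the latter. Write $|H|_1=m^{-1}\sum_{i\le m}|a_i^*Ha_i|$. W.h.p.\ $\|\sum_ia_ia_i^*\|\le4m$, and then
\begin{equation}\label{eq:l1upper}
|H|_1\le4\|H\|_*\qquad\text{for all Hermitian }H,
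\end{equation}
where $\|\cdot\|_*$ is the nuclear norm. We need a lower bound only on the tangent space $\mathbb T=\{WB^*+BW^*:B\in\F^{n\times r}\}$. Its proof is in Appendix~\ref{app:tangent}.

\begin{lemma}\label{lem:tangent}
There is $c_0=c_0(r,\varepsilon)>0$ such that w.h.p.\ $|H|_1\ge c_0\|H\|_\fro$ for all $H\in\mathbb T$.
\end{lemma}

On these events the argument is deterministic, so reusing the equations of the initialization causes no difficulty.

Let $\operatorname{dist}(Z)$ be the Frobenius distance from $Z$ to the set of $n\times r$ factors of $X$. Let $Z_\star$ be a nearest factor and put $\Delta=Z-Z_\star$. Then $Z_\star^*\Delta$ is Hermitian. Therefore $H=Z_\star\Delta^*+\Delta Z_\star^*\in\mathbb T$ satisfies $\|H\|_\fro^2\ge2\lambda_r(X)\|\Delta\|_\fro^2$. Since $\lambda_r(X)\ge1/(2r\kappa)$,
\[
|H|_1\ge c_\sharp\|\Delta\|_\fro,\qquad c_\sharp:=\min\{1,c_0/\sqrt{r\kappa}\}.
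\]
Put $e=\|\eta\|_1/m$. The residuals are $r_i=\|Z^*a_i\|^2-y_i=a_i^*(H+\Delta\Delta^*)a_i-\eta_i$. By \eqref{eq:l1upper},
\[
\operatorname{Re}\langle\nabla(Z),\Delta\rangle=\frac1m\sum_i\operatorname{sign}(r_i)\big(r_i+\eta_i+a_i^*\Delta\Delta^*a_i\big)
\ge c_\sharp\|\Delta\|_\fro-2e-8\|\Delta\|_\fro^2 .
\]
This gives the regularity condition
\begin{equation}\label{eq:RC}
\operatorname{Re}\langle\nabla(Z),\Delta\rangle\ge\tfrac12c_\sharp\|\Delta\|_\fro\qquad\text{whenever}\qquad 8e/c_\sharp\le\|\Delta\|_\fro\le c_\sharp/32 .
\end{equation}
Moreover $\|\nabla(Z)\|_\fro\le8\|Z\|_\fro\le20$ when $\|\Delta\|_\fro\le1$.

Choose
\[
(1-\rho)^2=1-\frac{c_\sharp^2}{6400},\qquad\delta_t=\frac{c_\sharp}{32}(1-\rho)^t,\qquad\mu_t=\frac{c_\sharp\delta_t}{1600},
\]
and take the noise constant $c$ so small that $e\le c_\sharp^2/512$. We show by induction that
\[
\Delta_t:=\operatorname{dist}(Z^{(t)})\le D_t:=\max\{\delta_t,\,16e/c_\sharp\}.
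\]

For $t=0$, use the inequality $\operatorname{dist}(Z)^2\le\|ZZ^*-X\|_*$, a consequence of the Powers--St{\o}rmer inequality \cite{PS}. It gives $\Delta_0^2\le2\sqrt{2r}\,\|\widehat X-X\|_\fro$. By Proposition~\ref{prop:init}, we can make this at most $\delta_0^2$.

For the induction step, note that the update \eqref{eq:sub} has length at most $\delta_t/4$. If $\Delta_t\le D_t/2$, then $\Delta_{t+1}\le\frac34D_t\le D_{t+1}$. Otherwise \eqref{eq:RC} applies and $\Delta_t\ge\delta_t/2$, so
\[
\Delta_{t+1}^2\le\Delta_t^2-\mu_tc_\sharp\Delta_t+400\mu_t^2\le D_t^2-\frac{c_\sharp^2}{6400}\delta_t^2\le D_{t+1}^2 .
\]
Finally, $\|X^{(t)}-X\|_\fro\le4\Delta_t$. Undoing the initial scaling proves Theorems~\ref{thm:exact} and~\ref{thm:noise}. \qed

\section{Lower bound}

The positive semidefinite matrices of rank $r$ form a manifold of dimension $N_r$, whose tangent space at $X$ is $\mathbb T$. A Hermitian matrix whose quadratic form vanishes is zero. Hence the functionals $H\mapsto a^*Ha$ span the dual of $\mathbb T$.

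For $m<N_r$, some $m\times m$ minor of the measurement map on $\mathbb T$ is therefore a nonzero polynomial in the real coordinates of $a_1,\dots,a_m$. It is nonzero almost surely, so the measurement map is a submersion at $X$. Near $X$, the solutions of rank $r$ form a manifold of dimension $N_r-m\ge1$. This proves Theorem~\ref{thm:lower}. \qed

\section{Discussion}

The results leave several questions open.

\begin{itemize}
\item \textbf{The smallest ranks.} The term $2+d/2$ in \eqref{eq:alphastar} comes from Lemma~\ref{lem:gauss} and from using weights that are linear in $y$, apart from the cutoff. We do not know whether real matrices of rank two or three can be recovered efficiently and stably at the information-theoretic limit.
\item \textbf{Growing rank and condition number.} Our constants come from compactness and deteriorate in each of the $r+1$ rounds. The proof gives no useful bound when $r$ or $\kappa$ grows with $n$. We make no claim about the practical performance of RMP.
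\item \textbf{Other models.} Reseeding uses only that a few fresh samples turn an estimate into a noisy linear observation of the signal. The dimension reduction uses only a symmetry and the linear instability \eqref{eq:theta}. Both may help remove the side information assumed in analyses of other multi-index models.
\end{itemize}

\appendix

\section{Proof of Lemma~\ref{lem:gauss}}\label{app:gauss}

The claim is clear if $b_1=0$. Otherwise let
\[
\Phi(t)=\E e^{-ts}=e^{-bt}\prod_j(1+\nu b_jt)^{-1/\nu}.
\]
Then
\[
\E\frac1s=\int_0^\infty\Phi(t)\,dt,\qquad\E\frac{|\xi_j|^2}{s}=\int_0^\infty\frac{\Phi(t)}{1+\nu b_jt}\,dt .
\]
The second quantity is smallest for $j=1$, so it suffices to treat that case.

Substitute $e^u=1+\nu b_1t$ and write $\varphi(u)=\Phi(t)$. This gives
\[
\mu:=\int_0^\infty\varphi(u)\,du=\nu b_1\E\frac{|\xi_1|^2}{s}\le\frac2\alpha<1,\qquad
\int_0^\infty e^u\varphi(u)\,du=\nu b_1\E\frac1s .
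\]
With $\pi_j=b_j/b_1\in[0,1]$, the function
\[
-\log\varphi(u)=\frac{b(e^u-1)}{\nu b_1}+\frac1\nu\sum_j\log(1-\pi_j+\pi_je^u)
\]
is convex and vanishes at $0$. Hence $\varphi(u)-e^{-u/\mu}$ is first nonnegative and then nonpositive. Its integral is zero, so its integral against the increasing function $e^u$ is nonpositive. This is the classical comparison of a log-concave survival function with an exponential. We obtain
\[
\int_0^\infty e^u\varphi(u)\,du\le\frac{\mu}{1-\mu}.
\]
Therefore $\E[|\xi_1|^2/s]\ge(1-\mu)\E[1/s]\ge(1-2/\alpha)\E[1/s]$. \qed

\section{Proofs for Section~\ref{sec:proofinit}}

\subsection{Proof of Lemma~\ref{lem:se}}\label{app:se}

We use induction on the number of steps. The step \eqref{eq:step} is linear in $f$. We may therefore assume that $f$ and all earlier functions $f_i$ are mutually orthogonal in $L^2$ and nonzero. (A continuous function that is zero in $L^2$ of a nondegenerate Gaussian vanishes identically, and its step can be omitted.) The limiting Gram matrix of the vectors constructed so far is then diagonal and nonsingular.

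Let $\mathcal V$ be the span of these vectors, and let $\mathcal U$ be the span of the earlier $u_i=u_{f_i}$. By \eqref{eq:step}, $A^*\mathcal U\subseteq\mathcal V$. Condition on the initial vectors, on $A$ restricted to $\mathcal V$, and on $A^*$ restricted to $\mathcal U$. Since every query was determined by earlier answers, $P_{\mathcal U}^\perp AP_{\mathcal V}^\perp$ is conditionally a standard Gaussian operator from $\mathcal V^\perp$ to $\mathcal U^\perp$.

The vector $u=u_f$ is determined by the conditioning. By the induction hypothesis, $\|u\|^2/n\to\alpha\E|f|^2$ and $\|P_{\mathcal U}u\|=o(\sqrt n)$. We have $Ax_i=\omega_i+u_i$, where $u_i=0$ for an initial vector. Thus
\[
\frac1nx_i^*A^*u=\frac1n(\omega_i+u_i)^*u\to\alpha\E[\bar z_if(z)]=\alpha\lim x_i^*x_f ,
\]
and so $P_{\mathcal V}\xi_f\to0$. The remaining part,
\[
x'=P_{\mathcal V}^\perp\xi_f=\tfrac1nP_{\mathcal V}^\perp A^*P_{\mathcal U}^\perp u,
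\]
is $\|P_{\mathcal U}^\perp u\|/n$ times a standard Gaussian vector in $\mathcal V^\perp$. Hence $\|x'\|^2\to\alpha\E|f|^2$. This proves the statements about inner products.

Now also condition on $A^*u$, and put $\mathcal U'=\mathcal U+\operatorname{span}(u)$. For earlier $i$ we have $u_i^*Ax'=0$, because $A^*u_i\in\mathcal V$. Also $u^*Ax'=n\|x'\|^2=\|u\|^2+o(n)$. Thus $P_{\mathcal U'}Ax'=u+o(\sqrt n)$. The component $P_{\mathcal U'}^\perp Ax'$ is $\|x'\|$ times a new standard Gaussian vector in $\mathcal U'^\perp$. Since $\mathcal U'$ has bounded dimension and $\|A\|=O(\sqrt n)$,
\[
A\xi_f-u=(\alpha\E|f|^2)^{1/2}\,g'+o(\sqrt n)
\]
in Euclidean norm, where $g'$ is a standard Gaussian vector independent of the past. The law of large numbers gives the convergence of the empirical law. \qed

\subsection{Proof of Lemma~\ref{lem:spec}}\label{app:spec}

Let $\psi=\min\{g^*\Lambda g,1\}$. By symmetry and integration by parts, $\E[(\psi-\E\psi)aa^*]=W\Lambda_\psi W^*$, where $\Lambda_\psi$ is diagonal with entries
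\[
\nu\lambda_j\,\E\big[|g_j|^2\mathbf 1_{\{g^*\Lambda g<1\}}\big]\ge c_r\lambda_j .
\]
Here $c_r>0$ depends only on $r$, because $g^*\Lambda g\le2\|g\|^2$. Hence $N_0=\Pi W\Lambda_\psi W^*\Pi$ has rank at most $r$ and satisfies $N_0\succeq c_r\Pi X\Pi$.

Let $E=m'^{-1}\sum_i(\psi_i-\bar\psi)a_ia_i^*-W\Lambda_\psi W^*$. W.h.p.\ $\|E\|\le C_\beta$. Removing the noise and replacing $\bar\psi$ by $\E\psi$ changes $E$ by at most $C_\beta\delta+o(1)$ in norm.

The eigenvectors of $\Pi$ with eigenvalue above $\sqrt\delta$ lie in a subspace $\mathcal S$ of dimension $\lceil\sqrt\delta\,n\rceil$ that is independent of the batch. For each fixed unit $v\in\mathcal S$, the variables $(\psi-\E\psi)|a^*v|^2$ are uniformly subexponential. Bernstein's inequality and a $1/4$-net of the unit sphere of $\mathcal S$ give $\|P_{\mathcal S}EP_{\mathcal S}\|\le C_\beta\delta^{1/4}$ w.h.p. Splitting $\Pi$ at the eigenvalue $\sqrt\delta$ yields
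\[
\|N-N_0\|=\|\Pi E\Pi\|\le\zeta':=C'_\beta\delta^{1/4}.
\]

We use the standard bound for subspace iteration \cite[Theorems 9.1 and 9.2]{HMT}. Let $G_1$ and $G_2$ be the components of $G'$ in the top $r$ singular directions of $N$ and in the remaining directions. Then
\[
\|P_{V_{\rm sp}}^\perp N\|\le\big(1+\|G_2\|^2\|G_1^{-1}\|^2\big)^{1/(2q_2)}\,\sv_{r+1}(N).
\]
W.h.p.\ $\|G_2\|\|G_1^{-1}\|\le n$, so the right side is at most $2\sv_{r+1}(N)\le2\zeta'$. Thus $\|P_{V_{\rm sp}}^\perp N_0\|\le3\zeta'$, and
\[
\|P_{V_{\rm sp}}^\perp\Pi X\Pi P_{V_{\rm sp}}^\perp\|\le3\zeta'/c_r .
\]
This is at most $\zeta$ when $\delta$ is small. \qed

\section{Proof of Lemma~\ref{lem:tangent}}\label{app:tangent}

We use a small-ball and net argument, as in \cite{LPRT}. Write a unit $H\in\mathbb T$ as $WB_0W^*+WB^*+BW^*$, with $B_0$ Hermitian and $W^*B=0$. Then
\[
a^*Ha=g^*B_0g+2\operatorname{Re}(a^*Bg),\qquad \|B_0\|_\fro^2+2\|B\|_\fro^2=1 .
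\]
By the uniform law of large numbers in fixed dimension, w.h.p.\ $|WB_0W^*|_1\ge c_r\|B_0\|_\fro$ for all $B_0$. Together with \eqref{eq:l1upper}, this gives $|H|_1\ge c_r/2$ whenever $\|B\|_\fro\le\tau_r$, for a small constant $\tau_r>0$.

Now let $\|B\|_\fro\ge\tau_r$. Since $m\ge(d+\varepsilon)n$, we can choose $0<\vartheta<1$ with $\vartheta^2m\ge(d+\varepsilon/2)n$. Given $g$, the variable $a^*Ha$ is Gaussian with variance at least $2\|Bg\|^2$. Hence
\[
\mathbb P(|a^*Ha|\le t)\le\E\min\{1,t/\|Bg\|\}\le t^\vartheta\,\E\|Bg\|^{-\vartheta}\le Ct^\vartheta .
\]
If $|H|_1\le2t$, then at least $\vartheta m$ of the terms $|a_i^*Ha_i|$ are at most $2t/(1-\vartheta)$. For small $t$, this has probability at most $C^mt^{\vartheta^2m}$.

The real dimension of $\mathbb T$ is at most $dn$. So the set of such $H$ has a net of radius $t/(4\sqrt{2r})$ with at most $(C/t)^{dn}$ points. The union bound over the net is $C^mt^{\vartheta^2m-dn}$, which tends to zero for a small enough constant $t$. Elements of $\mathbb T$ have rank at most $2r$. By \eqref{eq:l1upper}, passing from the net to the whole set therefore loses at most $t$. Hence w.h.p.\ $|H|_1\ge t$ for all such $H$. \qed

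\end{document}
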